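\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\X}{\bm X}
\newcommand{\x}{\bm x}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mub}{\bar\mu}
\newcommand{\Hz}{(\mathscr H_0)}
\newcommand{\Ho}{(\mathscr H_1)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{hyp}{Assumption}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Ergodic BSDEs for McKean--Vlasov control and long-time behavior uniformly in the number of particles}
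\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the optimal control of $N$ interacting diffusions on the torus and its McKean--Vlasov limit. The control cost is quadratic. The drift and the running cost depend smoothly on the distribution, with no convexity, monotonicity or smallness. Whenever the limit problem has the exponential turnpike property, we prove that the finite horizon BSDE of the particle system converges to the ergodic one exponentially fast, with constants independent of $N$. The optimally controlled particles then mix in time $O(\log N)$, their relative entropy with respect to a product measure stays bounded away from the end points, and the limits in $N$ and in time commute. We show that the turnpike property is equivalent to a condition on the ergodic constant alone. For gradient drifts it is also necessary for the exponential convergence, and it means that a Hartree functional has a unique nondegenerate minimizer.
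\end{abstract}

{\small\textbf{Keywords:} Ergodic BSDE, McKean--Vlasov control, Turnpike property, Uniform in time propagation of chaos}

\section{Introduction}

This paper is concerned with the ergodic backward stochastic differential equation (EBSDE)
\begin{equation}\label{ebsde}
Y_t=Y_T+\int_t^T\Big(F(m_r)-\frac N2\sum_{i=1}^N|Z^i_r|^2-\lambda_N\Big)\dd r-\sum_{i=1}^N\int_t^TZ^i_r\dd W^i_r,\qquad 0\le t\le T<\infty .
\end{equation}
Its unknowns are the processes $Y,Z^1,\dots,Z^N$ and the number $\lambda_N$. Its data are
\begin{itemize}
\item independent $d$-dimensional Brownian motions $W^1,\dots,W^N$,
\item a function $F$ on the set $\Pc$ of probability measures on the torus $\T^d=\R^d/2\pi\mathbb Z^d$,
\item the empirical measure $m_t=\frac1N\sum_i\delta_{X^i_t}$ of the solution $\X=(X^1,\dots,X^N)$, for $\alpha=0$, of
\begin{equation}\label{sde}
\dd X^i_t=\big(b(X^i_t,m_t)+\alpha^i_t\big)\dd t+\dd W^i_t .
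\end{equation}
\end{itemize}
The Markovian solution is $Y_t=u_N(\X_t)$. The finite horizon BSDE with the same driver, without $\lambda_N$ and with terminal condition $g(\X_T)$, has initial value
\begin{equation}\label{value}
V^{N,g}_T(\x)=\inf_\alpha\ \E\Big[\int_0^T\Big(\frac1{2N}\sum_i|\alpha^i_t|^2+F(m_t)\Big)\dd t+g(\X_T)\ \Big|\ \X_0=\x\Big].
\end{equation}
As $N\to\infty$ we obtain the value $V^g_T(\mu)$ of the classical McKean--Vlasov control problem, in which the control acts on the law. We write $\lambda=\lambda(F)=\lim_TV^g_T/T$ for its ergodic constant.

EBSDEs go back to Fuhrman, Hu and Tessitore \cite{FHT}, see also \cite{DHT}. Hu, Madec and Richou \cite{HMR} showed that they describe finite horizon BSDEs up to an exponentially small error. Desbouis and Richou \cite{DR} obtained this estimate in a distribution dependent framework, for a \emph{partial} control problem where one particle is controlled and the law is not. They point out that it is not available in the works on the classical problem \cite{FR,BT}. For that problem the estimate reads
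\begin{equation}\label{expmf}
\sup_{\mu\in\Pc}\big|V^g_T(\mu)-\lambda T-u(\mu)-\ell^g\big|\le Ce^{-\eta T},
\end{equation}
where $u$ does not depend on $g$. To use it for a large finite population, one needs more, namely
\begin{equation}\label{expN}
\sup_{\x}\big|V^{N,g}_T(\x)-\lambda_NT-u_N(\x)-\ell^g_N\big|\le Ce^{-\eta T}\qquad\text{with $C,\eta>0$ independent of $N$.}
\end{equation}
The coupling estimates behind \cite{DHT,HMR} do not give this, because their constants depend on the dimension.

We prove \eqref{expN} under one condition on the limit problem. Here $\|\cdot\|$ is a negative Sobolev norm.

\begin{hyp}[$\mathscr H_1$]
There exist $\mub\in\Pc$ and $\epsilon>0$ such that $\lambda\big(F-\epsilon\|\cdot-\mub\|^2\big)=\lambda(F)$.
\end{hyp}

For smooth $b$ and $F$, our results are the following.
\begin{enumerate}
\item Under $\Ho$, estimate \eqref{expN} holds for all terminal costs of bounded oscillation (Theorem \ref{ltb3}). Moreover $|\lambda_N-\lambda|\le C/N$, propagation of chaos holds uniformly in time with an entropy of order one, and the mixing time is $O(\log N)$ (Theorems \ref{diss}, \ref{ltb1} and \ref{ltb2}).
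\item $\Ho$ is \emph{equivalent} to the exponential turnpike property of the McKean--Vlasov problem, and also to a turnpike property of the particle systems that is uniform in $N$ (Theorem \ref{equiv}). Thus a turnpike theorem for the limit problem, however it is proved, passes to the particle systems.
\item If $b$ is a gradient, for instance $b=0$, then \eqref{expmf}, \eqref{expN} and $\Ho$ are equivalent. They hold exactly when an explicit functional on $\Pc$ has a unique nondegenerate minimizer (Theorem \ref{grad}).
\end{enumerate}
The uncontrolled McKean--Vlasov equation may have several invariant measures or periodic orbits. We never use differentiability of the limit value function, which fails in general.

\medskip\noindent\textbf{Comparison with other works.}
For the limit problem, \cite{FR,BT} identify the first order term $\lambda T$ under strong dissipativity. Without convexity, Cardaliaguet and Masoero \cite{CM} prove that $V_T-\lambda T$ converges, with no rate. Exponential estimates are known under monotonicity or smallness \cite{CP,CiP,CCDE}, and locally near stable equilibria \cite{CB}. In finite dimension, the link between hyperbolic equilibria and exponential convergence is due to Iturriaga and S\'anchez-Morgado \cite{IS}. Assumption $\Ho$ is a quadratic form of the strict dissipativity used in turnpike theory \cite{DGSW,GM}.

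Results that are uniform in both $N$ and $T$ are recent. Bayraktar and Jian \cite{BJ} treat linear-quadratic models. The closest work is that of Wang and Yan \cite{WY}, who prove an entropy estimate of the type \eqref{chaos} when $b=0$ and $F$ is convex up to a small defect. They also cover common noise, the whole space and time dependent reference flows, which we do not. Our theorems allow a distribution dependent drift, replace convexity by a necessary and sufficient condition, and give \eqref{expN} with no remainder in $N$. For $b=0$ and pair interactions, the Hopf--Cole transform leads to a self-adjoint bosonic Hamiltonian, whose low spectrum at a nondegenerate Hartree minimizer is known \cite{GS,LNSS}. In general our operator is not self-adjoint, and \eqref{expN} is a uniform bound for data of size $e^{CN}$.

The proofs borrow two ideas. Attaching a Fokker--Planck flow to each realization of a particle control is the method of Munoz \cite{Mu}, see also \cite{DDJ}. The construction of Section \ref{sec3} is different, and is designed so that its error is absorbed by the cost up to $O(1/N)$ per unit time. Section \ref{sec4} turns a coupling with finite entropy cost into a true coupling, as in \cite{Ha,Ma}. Here the point is that this cost is bounded independently of $N$.

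\medskip\noindent\textbf{Organization.}
Section \ref{sec2} collects basic estimates on the controlled dynamics. Section \ref{sec3} transfers $\Ho$ to the particle system. Section \ref{sec4} contains the three long-time results. Section \ref{sec5} gives the necessary and sufficient conditions and some examples. The Appendix shows that the turnpike property implies $\Ho$.

\medskip\noindent\textbf{Notations.}
\begin{enumerate}
\item \underline{Spaces.} We fix an integer $s>d/2+2$, so that $H^s=H^s(\T^d)$ is an algebra contained in $C^2$. We set $\dot H^a=H^a/\R$. Its dual $H^{-a}_0$ consists of distributions with zero mass. The set $\Pc$ is compact in $H^{-s}$.
\item \underline{Norms.} $\|\cdot\|$ is the norm of $H^{-s}$, so that $\|\mu-\nu\|\le C\mathcal W_2(\mu,\nu)$. We set $|\alpha|_N^2=\frac1N\sum_i|\alpha^i|^2$ and $m(\x)=\frac1N\sum_i\delta_{x_i}$. The law of $X$ is $[X]$, and $H(\cdot|\cdot)$ is the relative entropy.
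\item \underline{Constants.} Terminal costs are continuous, not necessarily symmetric, with $\osc g\le M$. The constants $C,c,\eta>0$ and $\vartheta\in(0,1)$ depend only on $b,F,d,s,M$. They may vary between lines.
\end{enumerate}

\section{The controlled McKean--Vlasov SDE and its particle system}\label{sec2}

The following assumption is in force in the whole paper. We write $b(\mu)=b(\cdot,\mu)$.

\begin{hyp}[$\mathscr H_0$]
The maps $b:H^{-s}\to H^s(\T^d;\R^d)$ and $F:H^{-s}\to\R$ are of class $C^3$.
\end{hyp}

This covers all smooth pair or many-body interactions and all smooth functions of finitely many smooth moments.

\subsection{Basic estimates}

A \emph{controlled process} is a solution of \eqref{sde}, on any filtered space, with $\alpha$ progressive and locally square integrable in $\dd t\otimes\dd\PP$. Its running cost is $L_t=\frac12|\alpha_t|_N^2+F(m_t)$. The Hopf--Cole formula gives
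\begin{equation}\label{hc}
V^{N,g}_T(\x)=-\frac1N\log\E\exp\Big(-N\int_0^TF(m_t)\dd t-Ng(\X_T)\Big),
\end{equation}
where $\X$ is uncontrolled. The optimal law is the uncontrolled law reweighted by this exponential. It is Markov, with feedback $\alpha^*_t=-N\nabla v_t$, where $v_t=V^{N,g}_{T-t}$. By It\^o's formula, every controlled process satisfies
\begin{equation}\label{verif}
\E\Big[\int_t^{t'}L_r\dd r+v_{t'}(\X_{t'})-v_t(\X_t)\Big]=\frac12\,\E\int_t^{t'}|\alpha_r-\alpha^*_r(\X_r)|_N^2\dd r .
\end{equation}
The Krein--Rutman theorem provides $\lambda_N$ and $u_N\in C^2$, unique up to a constant, such that $V^{N,u_N}_T=u_N+\lambda_NT$. Then $(u_N(\X),\nabla u_N(\X),\lambda_N)$ solves \eqref{ebsde}.

A \emph{trajectory} is a continuous curve in $\Pc$ together with a feedback $a$, locally in $L^2(\mu_t\dd t)$, such that
\[
\partial_t\mu=\tfrac12\Delta\mu-\dv\big((b(\mu)+a)\mu\big).
\]
Its running cost is $L^\mu_t=\frac12\la\mu_t,|a_t|^2\ra+F(\mu_t)$. By the superposition principle \cite{Tr}, trajectories are the flows of laws of controlled McKean--Vlasov SDEs. For $g\in C(\Pc)$, $V^g_T(\mu)$ is the minimum of $\int_0^TL^\mu_t\dd t+g(\mu_T)$ over trajectories starting from $\mu$. The Laplace principle for weakly interacting diffusions \cite{DG,BDF}, applied to \eqref{hc} with the terminal cost $g(m(\x))$, states that
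\begin{equation}\label{laplace}
V^{N,g}_T(\x_N)\longrightarrow V^g_T(\mu)\qquad\text{whenever }m(\x_N)\to\mu .
\end{equation}
Formulas \eqref{hc}--\eqref{laplace}, and the first point of the next lemma, remain true for costs $F$ that are piecewise constant in time.

We will often \emph{glue} a configuration $\x'$, known at time $t$, to a controlled process $\X$. Let $D$ be the shortest displacement from $\X_t$ to $\x'$, and set $\X'_r=\X_r+(t+1-r)D$ on $[t,t+1]$. This is a controlled process going from $\x'$ to $\X_{t+1}$, and
\begin{equation}\label{glue}
|\alpha'_r-\alpha_r|_N+\|m'_r-m_r\|\le C|D|_N .
\end{equation}

\begin{lem}\label{apriori}
\begin{enumerate}
\item We have $\osc V^{N,g}_T+\osc u_N\le C$, and optimal processes satisfy $\E\int_t^{t+1}|\alpha|_N^2\le C$. The same bounds hold for the limit problem, and $V^g_T$ is $C$-Lipschitz for $\mathcal W_2$ when $T\ge1$.
\item There is $\lambda$ such that $|V^0_T-\lambda T|\le C$. There is a $C$-Lipschitz \emph{corrector} $u$, that is, $V^u_T=u+\lambda T$ for all $T$.
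\end{enumerate}
\end{lem}

\begin{proof}
Let $o_T=\osc V^{N,g}_T$. Comparison with $\alpha=0$ shows that an optimal process with horizon $T+1$ satisfies $\E\int_0^1|\alpha|_N^2\le C+2o_T$. Gluing $\x'$ to it gives
\[
V^{N,g}_{T+1}(\x')-V^{N,g}_{T+1}(\x)\le C|D|_N(1+\sqrt{o_T}).
\]
Hence $o_{T+1}\le C(1+\sqrt{o_T})$, while $o_T\le M+\osc F$ for $T\le1$. This bounds $o_T$, and also $\osc u_N$ by taking $g=u_N$. The same gluing works for the McKean--Vlasov SDE, starting from an optimal coupling of the initial laws.

The function $\max V^0_T$ is subadditive in $T$, $\min V^0_T$ is superadditive, and their difference is bounded. This gives $\lambda$. The map $g\mapsto V^g_T$ commutes with infima and with uniform limits, so $u=\liminf_T(V^0_T-\lambda T)$ is a corrector.
\end{proof}

\subsection{Normalization around the stationary law}

\begin{lem}\label{gauge}
Assume that some trajectories on intervals $[0,T_n]$, with $T_n\to\infty$, have average cost tending to $\lambda$ and satisfy $\frac1{T_n}\int_0^{T_n}\|\mu_t-\mub\|^2\dd t\to0$. Then $\mub$ has a positive $C^2$ density, and there is $\bar u\in H^{s+2}$ such that $(\mub,-\nabla\bar u)$ is a stationary trajectory of cost $\lambda$. Moreover the function
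\[
\Phi(\mu)=F(\mu)+\big\la\mu,\tfrac12\Delta\bar u+b(\mu)\cdot\nabla\bar u-\tfrac12|\nabla\bar u|^2\big\ra-\lambda
\]
satisfies $\Phi(\mub)=0$ and $D\Phi(\mub)=0$ on $H^{-s}_0$.
\end{lem}

\begin{proof}
In terms of the current $J=(b(\mu)+a)\mu$, the running cost is
\[
\tfrac12\la\mu,|J/\mu|^2\ra+\Big\{-\la J,b(\mu)\ra+\tfrac12\la\mu,|b(\mu)|^2\ra+F(\mu)\Big\}.
\]
The first term is convex and lower semicontinuous in $(\mu,J)$. Hence the time averages of $(\mu,J)$ converge, along a subsequence, to a stationary pair $(\mub,\bar J)$ of cost at most $\lambda$. Every stationary pair costs at least $\lambda$, so this pair is a minimizer.

Stationary pairs form a convex set. As in \cite{BC}, we may therefore replace the term in braces by its differential. This shows that $(\mub,\bar J)$ is optimal for the standard ergodic problem with drift $b(\mub)+a$ and cost $\frac12|a|^2+f$, where
\[
f=DF(\mub)-Db(\mub)^*\big(\bar J-b(\mub)\mub\big)\in H^s .
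\]
The only optimal feedback of that problem is $-\nabla\bar u$, where $\frac12\Delta\bar u+b(\mub)\cdot\nabla\bar u-\frac12|\nabla\bar u|^2+f$ is constant. This equation says that $D\Phi(\mub)=0$. Stationarity gives $\Phi(\mub)=0$, and elliptic regularity gives the rest.
\end{proof}

The lemma applies under $\Ho$. Indeed, Lemma \ref{apriori} for $F$ and for $F_\epsilon:=F-\epsilon\|\cdot-\mub\|^2$ shows that optimal trajectories satisfy $\epsilon\int_0^T\|\mu_t-\mub\|^2\dd t\le C$.

Replace $b$, $F$, $\alpha^i$, $g$ by $b-\nabla\bar u$, $\Phi$, $\alpha^i+\nabla\bar u(X^i)$, $g-\la m,\bar u\ra$. By It\^o's formula, this subtracts $\la m,\bar u\ra+\lambda T$ from all value functions and leaves the optimal processes unchanged. So in Sections \ref{sec3} and \ref{sec4} we may assume that
\begin{equation}\label{normal}
\lambda=0,\qquad F(\mub)=0,\qquad DF(\mub)=0,\qquad \mathcal L^*\mub=0,\quad\text{where }\mathcal L=\tfrac12\Delta+\bar b\cdot\nabla,\quad\bar b=b(\mub).
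\end{equation}
The semigroup $P_t=e^{t\mathcal L}$ is analytic on $H^s$, with domain $H^{s+2}$. For some $\omega>0$, its kernel satisfies $|p_t(x,\cdot)-\mub|\le Ce^{-\omega t}$ and $p_t\ge c$ when $t\ge1$, and
\begin{equation}\label{semi}
\|P_t\|_{\dot H^a\to\dot H^{a'}}\le Ct^{-(a'-a)/2}e^{-\omega t},\qquad s\le a\le a'\le s+2 .
\end{equation}

Let $B(\mu)=b(\mu)-\bar b$ and $G(\mu)=F(\mu)+\frac12\la\mu,|B(\mu)|^2\ra$. For a controlled process we set
\[
\xi_t=m_t-\mub,\qquad\beta^i_t=\alpha^i_t+B(m_t)(X^i_t),\qquad j_t=\frac1N\sum_i\beta^i_t\delta_{X^i_t},\qquad e_t=|\beta_t|_N^2+\|\xi_t\|^2 .
\]
Then $\dd X^i=(\bar b(X^i)+\beta^i)\dd t+\dd W^i$, and
\begin{equation}\label{cost}
L=\tfrac12|\beta|_N^2-\la j,B(m)\ra+G(m),\qquad\tfrac14|\beta|_N^2-C\|\xi\|^2\le L\le Ce .
\end{equation}
By \eqref{normal}, we also have
\begin{equation}\label{G}
|G(\mu)-G(\nu)|\le C\big(\|\mu-\mub\|+\|\nu-\mub\|\big)\|\mu-\nu\| .
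\end{equation}
It\^o's formula gives
\begin{equation}\label{mild}
\xi=\mathcal Sj+R,\qquad(\mathcal Sj)_t=-\int_0^tP^*_{t-r}\dv j_r\dd r,\qquad R_t=P^*_t\xi_0+\int_0^tP^*_{t-r}\dd\mathcal N_r ,
\end{equation}
where $\la\mathcal N_t,\phi\ra=\frac1N\sum_i\int_0^t\nabla\phi(X^i)\cdot\dd W^i$. This martingale takes values in $H^{-s}_0$, and its quadratic variation grows at rate at most $C/N$. By \eqref{semi} and the maximal inequality for stochastic convolutions \cite[Chapter 7]{DZ},
\begin{equation}\label{R}
\E\sup_{k\le t\le k+1}\|R_t\|^2\le C\sigma_k,\qquad\sigma_k:=e^{-2\omega k}\,\E\|\xi_0\|^2+\frac1N .
\end{equation}
The process with $\beta=0$ is called \emph{free}. Its particles move independently, and $\xi=R$.

\section{The ergodic BSDE}\label{sec3}

We now show that $\Ho$ passes to the particle system with an error of order $1/N$.

\begin{thm}\label{diss}
Assume $\Ho$. Then $|\lambda_N-\lambda|\le C/N$. More precisely, under \eqref{normal}, there is $c_0>0$ such that for every controlled process and every integer $T\ge1$,
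\begin{equation}\label{dissN}
\E\int_0^TL_t\dd t\ \ge\ 2c_0\,\E\int_0^Te_t\dd t-C\Big(\E\|\xi_0\|^2+\E\|\xi_T\|^2+\frac TN\Big).
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1: the limit problem.} Let $u_\epsilon$ be a corrector for $F_\epsilon$, whose ergodic constant is $0$. Following the trajectory $P^*_t\nu$ forever gives
\begin{equation}\label{uquad}
u_\epsilon(\nu)-u_\epsilon(\mub)\le C\|\nu-\mub\|^2 .
\end{equation}
Along any trajectory $\rho$, the integral of $L^\rho-\epsilon\|\rho-\mub\|^2$ over $[t,t']$ is at least $u_\epsilon(\rho_t)-u_\epsilon(\rho_{t'})$. So it is always at least $-C$, and it is at least $-C\|\rho_{t'}-\mub\|^2$ if $\rho_t=\mub$.

\textbf{Step 2: a trajectory close to the particles.} Let $\delta>0$ be small and $h=\delta^2$. Let $\varphi$ be the stochastic flow at time $h$ of $\dd X=\bar b(X)\dd t+\dd W$, built on an auxiliary space with expectation $\E'$. It satisfies $|\nabla\varphi-I|\le Ch$ and $\E'|\varphi(x)-x|\le C\delta$. Define
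\[
\la\tilde j_t,\psi\ra=(1-\delta)\,\E'\big\la j_t,(\nabla\varphi)^\top\psi\circ\varphi\big\ra,\qquad\rho=\mub+\mathcal S\tilde j .
\]
Then $|\la\tilde j-j,\psi\ra|\le C\delta|\beta|_N\|\psi\|_{C^1}$. Set $\mathcal Z=\sum_{k<T}\sup_{[k,k+1]}\|R\|^2$. Since $\rho-m=\mathcal S(\tilde j-j)-R$, we get
\begin{equation}\label{close}
\int_0^T\|\rho-m\|^2\dd t\le C\delta^2\int_0^T|\beta|_N^2\dd t+2\mathcal Z .
\end{equation}
By construction $\dv\tilde j=(1-\delta)P_h^*\dv j$. Therefore
\[
\rho=\mub+(1-\delta)P^*_h(\xi-R)=(1-\delta)P^*_hm+\delta\mub-(1-\delta)P^*_hR .
\]
The operator $P^*_h$ is bounded from $H^{-s}$ to $L^\infty$, and $\mub\ge c$. So there is $\kappa=\kappa(\delta)>0$ such that $\rho_t\ge(1-\delta)P^*_hm_t$ whenever $\|R_t\|\le\kappa$. At such times $\rho_t\in\Pc$, and the Cauchy--Schwarz inequality gives, for small $\delta$,
\[
\la\tilde j,\psi\ra^2\le(1-\delta)^2(1+C\delta^2)^2|\beta|_N^2\,\la P^*_hm,|\psi|^2\ra\le|\beta|_N^2\,\la\rho,|\psi|^2\ra .
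\]
Thus $\tilde j=\tilde\beta\rho$ with $\la\rho,|\tilde\beta|^2\ra\le|\beta|_N^2$.

Call $[k,k+1]$ \emph{good} if $\|R\|\le\kappa$ on it. On each run of consecutive good intervals, $\rho$ is a trajectory with feedback $\tilde\beta-B(\rho)$. There, \eqref{cost}, \eqref{G} and Young's inequality give
\begin{equation}\label{compare}
L^\rho-\epsilon\|\rho-\mub\|^2\le L-\epsilon\|\xi\|^2+C\delta e+C\delta^{-1}\|\rho-m\|^2 .
\end{equation}

\textbf{Step 3: conclusion.} If all intervals are good, we apply the second bound of Step 1, with $\rho_0=\mub$ and $\|\rho_T-\mub\|\le C(\|\xi_T\|+\|R_T\|)$. Otherwise there are at most $\mathcal Z/\kappa^2$ bad intervals and at most twice as many runs. We then apply the first bound of Step 1 on each run, and $L-\epsilon\|\xi\|^2\ge-C$ on the bad intervals. In both cases, \eqref{close} and \eqref{compare} give, pathwise,
\[
\int_0^TL\dd t\ge\epsilon\int_0^T\|\xi\|^2\dd t-C\delta\int_0^Te\dd t-C\|\xi_T\|^2-C_\delta\mathcal Z ,
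\]
where $C$ does not depend on $\delta$. Add a small fixed multiple of the lower bound in \eqref{cost}, and then choose $\delta$ small. Taking expectations and using \eqref{R} proves \eqref{dissN}.

Letting $T\to\infty$ gives $\lambda_N\ge-C/N$. The free process gives $\lambda_N\le C/N$.
\end{proof}

\section{Long-time behaviour, uniformly in the number of particles}\label{sec4}

In this section we assume $\Ho$, and $\X$ is the optimal process for $V^{N,g}_T(\x)$. We prove three results. The first is a turnpike estimate.

\begin{thm}[LTB 1]\label{ltb1}
Let $\varepsilon_t=e^{-\eta t}+e^{-\eta(T-t)}+\frac1N$. Then
\begin{align}
\log\E\exp\Big(c_0N\int_t^{t+1}\|m_r-\mub\|^2\dd r\Big)&\le CN\varepsilon_t,&&0\le t\le T-1,\label{conc}\\
H\big([\X_t]\,\big|\,\mub^{\otimes N}\big)&\le CN\varepsilon_t,&&1\le t\le T.\label{chaos}
\end{align}
\end{thm}

\begin{proof}
Let $\pi_t=\bigotimes_ip_t(x_i,\cdot)$ be the law of the free process started from $\x$. For integers $0\le k\le T-1$, set
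\[
h_k=\frac1NH([\X_k]\,|\,\pi_k),\qquad z_k=h_k+\E\int_k^{k+1}e_r\dd r .
\]
We first prove that
\begin{equation}\label{zk}
z_k+\E\|\xi_k\|^2\le C\Big(e^{-\eta k}\|\xi_0\|^2+e^{-\eta(T-k)}+\frac1N\Big).
\end{equation}
We do so more generally for the optimal process of the running cost $L_r-c_0\chi(r)\|\xi_r\|^2$, where $\chi$ is $0$ or the indicator of an interval. This cost satisfies \eqref{dissN} with $c_0$ in place of $2c_0$.

\textbf{Step 1: entropy.} For $t\ge1$ the factors of $\pi_t$ are bounded above and below. By the Holley--Stroock lemma, tensorization and the Otto--Villani theorem \cite{BGL}, $\pi_t$ satisfies the logarithmic Sobolev and Talagrand inequalities with constants independent of $N$, $t$ and $\x$. Denoting by $I$ the relative Fisher information, we have
\[
\frac{\mathrm d}{\mathrm dt}H([\X_t]|\pi_t)\le-\frac14I([\X_t]|\pi_t)+N\,\E|\beta_t|_N^2 .
\]
On $[0,1]$ we use Girsanov's theorem instead. We obtain
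\begin{equation}\label{hk}
h_0=0,\qquad h_{k+1}\le\vartheta h_k+C\,\E\int_k^{k+1}e_r\dd r .
\end{equation}
In particular $z_k\le C$, by Lemma \ref{apriori}. By Talagrand's inequality, $[\X_k]$ and $\pi_k$ can be coupled with a displacement $D$ such that $\E|D|_N^2\le Ch_k$. Hence $\E\|\xi_k\|^2\le C(h_k+\sigma_k)$.

\textbf{Step 2: a competitor.} Let $0\le p<q\le T-1$. Starting from the law $[\X_p]$, glue to the free process on $[p,p+1]$ and follow it until time $q$. Then glue to a copy of $\X$ on $[q,q+1]$. In both gluings we use the couplings of Step 1. By \eqref{glue}, \eqref{cost} and \eqref{R}, the cost is at most $C(h_p+z_q+\sum_{k=p}^q\sigma_k)$.

This process has the same laws as $\X$ at times $p$ and $q+1$. By \eqref{verif}, its cost is at least that of $\X$. Applying \eqref{dissN} on $[p,q+1]$, and then Step 1, we get
\begin{equation}\label{cacc}
\sum_{k=p}^qz_k\le C\Big(h_p+z_q+\sum_{k=p}^q\sigma_k\Big).
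\end{equation}
Since $h_0=0$, this remains true for $p<0<q$ if all quantities with a negative index are set to $0$.

\textbf{Step 3: iteration.} Fix $k$ and let $S_r=\sum_{|l-k|\le r}z_l$. For $1\le r\le r_*:=\lfloor T\rfloor-1-k$, inequality \eqref{cacc} gives $S_r\le C(S_r-S_{r-1})+C\sum_{|l-k|\le r}\sigma_l$. That is,
\[
S_{r-1}\le\vartheta S_r+\sum_{|l-k|\le r}\sigma_l .
\]
Hence $z_k\le C(2r_*+1)\vartheta^{r_*}+C\sum_l\vartheta^{|l-k|}\sigma_l$. This proves \eqref{zk}.

\textbf{Step 4: conclusion.} For $t\ge1$ we have $\log(\pi_t/\mub^{\otimes N})\le CNe^{-\omega t}$. So \eqref{chaos} follows from \eqref{zk} and Step 1. Next take $\chi=\mathbf 1_{[t,t+1]}$ and $U=c_0\int_t^{t+1}\|\xi_r\|^2\dd r$. By \eqref{hc}, the corresponding optimal law $\PP^\chi$ has a density proportional to $e^{NU}$ with respect to the original one. Jensen's inequality gives $\log\E e^{NU}=-\log\E^\chi e^{-NU}\le N\E^\chi U$. Then \eqref{zk} under $\PP^\chi$ gives \eqref{conc}.
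\end{proof}

The term $1/N$ above reflects the fluctuations of the empirical measure. To remove it from the convergence of the values, we show that the particles lose the memory of their initial configuration at a rate independent of $N$.

\begin{thm}[LTB 2]\label{ltb2}
Let $\X^{\x}$ and $\X^{\x'}$ be the optimal processes for $V^{N,g}_T$ started from $\x$ and $\x'$. Then
\[
\big\|[\X^{\x}_T]-[\X^{\x'}_T]\big\|_{TV}\le CN^Ce^{-\eta T}.
\]
\end{thm}

\begin{proof}
Let $K=\lceil A\log2N\rceil$, where $A$ is a large constant. The constants in Steps 1 to 3 do not depend on $A$. We may assume $T>3K$. Set $\mathcal V(\x)=1+N\|m(\x)-\mub\|^2$. By \eqref{zk} and the Markov property, for integers $t,k\ge0$ with $t+k\le T-K$,
\begin{equation}\label{lyap}
\E\Big[\mathcal V(\X_{t+k})+N\int_{t+k}^{t+k+1}e_r\dd r\ \Big|\ \mathcal F_t\Big]\le C\big(1+e^{-\eta k}\mathcal V(\X_t)\big).
\end{equation}

\textbf{Step 1: a follower.} Fix an integer starting time $t\le T-2K$, and count time from it. Let $\X$ be optimal from $\x$. Let $\X'$ start from $\x'$ and use the \emph{same} processes $\beta^i$:
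\[
\dd X'^i=\big(\bar b(X'^i)+\beta^i\big)\dd r+\dd W'^i .
\]
At each integer time we lift $X^i$ and $X'^i$ to points of $\R^d$ at minimal distance. We let $W'^i$ be the reflection of $W^i$ along the difference of the lifts until they meet, and we take $\dd W'^i=\dd W^i$ afterwards.

The process $\beta^i$ cancels in the difference. Before meeting, the distance between the lifts is twice a Brownian motion plus a drift bounded by $2\|\bar b\|_\infty$. So each pair merges with probability at least $c$ in each unit of time. The number $n_r$ of pairs that have not merged is nonincreasing, and $\E n_k\le\vartheta^kn_0$.

Set $\zeta=m'-m$ and
\[
\mathcal U_r=\mathcal V(\X_r)+\mathcal V(\X'_r),\qquad\mathcal D_r=N\|\zeta_r\|^2+\frac{n_r}N\mathcal U_r\le3\mathcal U_r .
\]
Let $k\le K$ and $l=\lfloor k/2\rfloor$. We bound $n_r$ by $n_l$ and use \eqref{lyap} twice, first from time $l$ and then from time $0$:
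\[
\E\Big[\frac{n_k}N\mathcal V(\X_k)+\int_k^{k+1}n_re_r\dd r\Big]\le C\,\E\Big[\frac{n_l}N\big(1+e^{-\eta k/2}\mathcal V(\X_l)\big)\Big]\le Ce^{-ck}\mathcal D_0 .
\]
Now subtract the two equations \eqref{mild}. Merged pairs cancel. So $j'-j$ has total variation at most $2\sqrt{n/N}\,|\beta|_N$, and the quadratic variation of $\mathcal N'-\mathcal N$ grows at rate at most $Cn/N^2$. Thus
\[
N\E\|\zeta_r\|^2\le Ce^{-2\omega r}N\|\zeta_0\|^2+C\int_0^re^{-\omega(r-r')}\,\E\Big[n_{r'}e_{r'}+\frac{n_{r'}}N\Big]\dd r'\le Ce^{-cr}\mathcal D_0 .
\]
Since $\mathcal V(\X')\le2\mathcal V(\X)+2N\|\zeta\|^2$, it follows that
\begin{equation}\label{Dk}
\E\mathcal D_k\le Ce^{-ck}\mathcal D_0,\qquad\E\,\mathcal U_k\le C\mathcal U_0 .
\end{equation}
The term $\frac12|\beta|^2_N$ is the same in the two running costs. By \eqref{cost} and \eqref{G},
\[
|L'-L|\le C(\sqrt e+\|\zeta\|)\|\zeta\|+C\sqrt{ne/N}\,\|\xi\| .
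\]
By the Cauchy--Schwarz inequality and the bounds above,
\begin{equation}\label{dL}
N\,\E\int_k^{k+1}|L'_r-L_r|\dd r\le Ce^{-ck}\sqrt{\mathcal D_0\,\mathcal U_0}.
\end{equation}
Finally $\PP(\X'_K\ne\X_K)\le N\vartheta^K$. For $A$ large, Lemma \ref{apriori} then gives
\begin{equation}\label{end}
N\,\E|v_K(\X'_K)-v_K(\X_K)|\le Ce^{-cK}.
\end{equation}

\textbf{Step 2: the follower is almost optimal.} Use $\X'$ as a competitor from $\x'$, and then exchange $\x$ and $\x'$. By \eqref{dL} and \eqref{end},
\begin{equation}\label{holder}
N|v_0(\x)-v_0(\x')|\le C\sqrt{\mathcal D_0\,\mathcal U_0}+Ce^{-cK}.
\end{equation}
This holds for all configurations and all starting times $t\le T-2K$. Suppose now that $t\le T-3K$. Applying \eqref{verif} to $\X'$ and to $\X$, we find
\begin{align*}
\Delta_k&:=\frac N2\,\E\int_k^K|\alpha'_r-\alpha^*_r(\X'_r)|_N^2\dd r\\
&=N\,\E\Big[\int_k^K(L'_r-L_r)\dd r+v_K(\X'_K)-v_K(\X_K)+v_k(\X_k)-v_k(\X'_k)\Big].
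\end{align*}
We bound the last difference by \eqref{holder} at time $k$ and by \eqref{Dk}. Together with \eqref{dL} and \eqref{end}, this gives
\begin{equation}\label{Delta}
\Delta_k\le Ce^{-ck}\mathcal U_0,\qquad0\le k\le K .
\end{equation}

\textbf{Step 3: one attempt at coupling.} At integer times $(\X,\X')$ is a Markov chain. Let $Q_k$ be the conditional law of $\X'_{k+1}$ given its past up to time $k$. Let $Q^*_k$ be the optimal transition law from $\X'_k$. Both have positive densities, and $\E H(Q_k|Q^*_k)\le\Delta_k$ by Girsanov's theorem. Put $\varrho_k=1\wedge\frac{\mathrm dQ^*_k}{\mathrm dQ_k}(\X'_{k+1})$. By Pinsker's inequality,
\begin{equation}\label{pinsker}
\E[1-\varrho_k]\le\sqrt{\Delta_k},\qquad\E[-\log\varrho_k]\le\Delta_k+\sqrt{\Delta_k}.
\end{equation}

An \emph{attempt} runs this chain and accepts step $k$ with probability $\varrho_k$. At the first rejection, it redraws $\X'_{k+1}$ from the normalized measure $(Q^*_k-Q_k)^+$ and stops. In this way each component moves according to the optimal transition law, conditionally on the joint past. The attempt \emph{succeeds} if $K$ steps are accepted and $\X'_K=\X_K$.

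Suppose that $\mathcal U_0\le\Theta$, for a constant $\Theta$ fixed below. By Jensen's inequality, \eqref{Delta} and \eqref{pinsker}, all steps are accepted with probability
\[
\E\prod_{k<K}\varrho_k\ge\exp\Big(-\sum_k\big(\Delta_k+\sqrt{\Delta_k}\big)\Big)\ge2p_0>0,
\]
where $p_0$ does not depend on $N$ or $A$. For $A$ large, the attempt therefore succeeds with probability at least $p_0$. It fails at step $k\le K$ with probability at most $Ce^{-ck}$.

\textbf{Step 4: repetition.} By \eqref{lyap}, we can choose $k_0$ and $\Theta$ such that, for two optimal chains, $\E[\mathcal U_{t+k_0}|\mathcal F_t]\le\frac12\mathcal U_t$ whenever $\mathcal U_t>\Theta$. Return to the original time, and let $T_1=\lfloor T\rfloor-3K$. Run the two chains independently, $k_0$ steps at a time, until $\mathcal U\le\Theta$. Then make an attempt, and start again if it fails. After a success the chains move together. No attempt is started at or after time $T_1$.

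Let $\tau_i$ be the starting time of the $i$-th attempt, truncated at $T_1$. A waiting period started from a value $\mathcal U$ lasts more than $l$ with probability at most $C\mathcal Ue^{-cl}$. Since $\mathcal U\le CN$, we have $\E e^{\eta\tau_1}\le CN$ for small $\eta$.

By \eqref{lyap}, the conditional expectation of $\mathcal U$ stays bounded during an attempt. So an attempt fails at step $k$ and is followed by a waiting period longer than $l$ with probability at most $C\min(e^{-ck},e^{-cl})$. On the event of failure, $\tau_{i+1}-\tau_i$ thus has a bounded exponential moment. By H\"older's inequality, for $\eta$ small and on $\{\tau_i<T_1\}$,
\[
\E\big[e^{\eta(\tau_{i+1}-\tau_i)}\mathbf 1_{\{\text{attempt $i$ fails}\}}\ \big|\ \mathcal F_{\tau_i}\big]\le1-p_0/2 .
\]
We sum over the number of failed attempts and use Markov's inequality. The probability that no attempt succeeds is at most $CNe^{-\eta T_1}\le CN^Ce^{-\eta T}$.
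\end{proof}

\begin{rmq}
For $g=u_N$, Theorem \ref{ltb2} says that the optimal ergodic particle system has mixing time $O(\log N)$. In particular the Feynman--Kac generator in \eqref{hc} has a spectral gap bounded below independently of $N$.
\end{rmq}

We can now prove the main result.

\begin{thm}[LTB 3]\label{ltb3}
Assume $\Hz$ and $\Ho$. For every $M$ there are $C,\eta>0$ with the following property. For all $N$ and all continuous $g$ with $\osc g\le M$, there is $\ell^g_N\in\R$ such that, for all $\x$ and $0\le t\le T$,
\begin{align}
\big|V^{N,g}_T(\x)-\lambda_NT-u_N(\x)-\ell^g_N\big|&\le Ce^{-\eta T},\label{main}\\
\E\int_0^t\big|\alpha^*_r(\X_r)+N\nabla u_N(\X_r)\big|_N^2\dd r&\le Ce^{-\eta(T-t)}.\label{controls}
\end{align}
\end{thm}

\begin{proof}
Let $w_T=V^{N,g}_T-V^{N,u_N}_T=V^{N,g}_T-\lambda_NT-u_N$. We bound its oscillation in two ways.

First, set $g_\theta=\theta g+(1-\theta)u_N$, whose oscillation is bounded by Lemma \ref{apriori}. Differentiating \eqref{hc} in $\theta$ gives
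\[
w_T(\x)=\int_0^1\E^\theta_{\x}\big[(g-u_N)(\X_T)\big]\dd\theta,
\]
where $\E^\theta_{\x}$ refers to the optimal process for $g_\theta$. By Theorem \ref{ltb2}, $\osc w_T\le CN^{C_1}e^{-\eta_1T}$ for some $C_1,\eta_1>0$.

Second, let $T\ge2$ and $k=\lfloor T/2\rfloor$. Let $\X$ be optimal for $(g,\x)$ and let $\X'$ be optimal for $(u_N,\x')$. By \eqref{zk}, Talagrand's inequality and the convergence of $p_k$ to $\mub$, their laws at time $k$ can be coupled with $\E|D|_N^2\le C(e^{-cT}+1/N)$. Follow $\X$ until time $k$, glue to $\X'$, and then follow $\X'$. Do the same with the roles exchanged. Adding the two costs and using \eqref{zk} on $[k,k+1]$, we get
\[
V^{N,u_N}_T(\x)+V^{N,g}_T(\x')\le V^{N,g}_T(\x)+V^{N,u_N}_T(\x')+C\Big(e^{-cT}+\frac1N\Big).
\]
That is, $\osc w_T\le C(e^{-cT}+1/N)$.

We use the first bound if $N^{C_1}\le e^{\eta_1T/2}$, and the second one otherwise. This gives $\osc w_T\le Ce^{-\eta T}$. By the comparison principle, $\max w_T$ decreases and $\min w_T$ increases with $T$. Their common limit $\ell^g_N$ satisfies \eqref{main}. Finally, by \eqref{verif} for the terminal cost $u_N$, the left-hand side of \eqref{controls} equals $2\E[w_T(\x)-w_{T-t}(\X_t)]$.
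\end{proof}

\begin{cor}\label{commute}
Under $\Ho$, estimate \eqref{expmf} holds for every $g\in C(\Pc)$. If $m(\x_N)\to\mu$, then $V^{N,g}_T(\x_N)-\lambda_NT$ converges to $u(\mu)+\ell^g$ as $N,T\to\infty$, jointly or in either order.
\end{cor}

\begin{proof}
By \eqref{laplace} and \eqref{main}, $\lambda_N\to\lambda$. So $V^{N,g}_T(\x_N)-\lambda_NT\to V^g_T(\mu)-\lambda T$ for each $T$. By \eqref{main}, the convergence in $T$ is exponential and uniform in $N$, so the limits can be exchanged. The limits for two terminal costs differ by a constant, since this is true for each $N$.
\end{proof}

\section{Application to the McKean--Vlasov control problem}\label{sec5}

We now show that $\Ho$ is the exact condition for the turnpike property.

\begin{thm}\label{equiv}
Under $\Hz$, the following are equivalent.
\begin{enumerate}
\item $\Ho$ holds.
\item There is $\mub\in\Pc$ such that, for every $g\in C(\Pc)$, there are $C,\eta>0$ for which all optimal trajectories of $V^g_T$, for all horizons and initial laws, satisfy
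\begin{equation}\label{tp}
\|\mu_t-\mub\|\le C\big(e^{-\eta t}+e^{-\eta(T-t)}\big),\qquad0\le t\le T .
\end{equation}
\item There are $\mub\in\Pc$ and $c_0>0$ such that the optimal particle systems satisfy \eqref{conc}, with constants that are uniform in $N$, $T$, $\x$ and $\osc g\le M$, for every $M$.
\end{enumerate}
In particular, the turnpike property \eqref{tp} implies all the conclusions of Sections \ref{sec3} and \ref{sec4}.
\end{thm}

\begin{proof}
Theorem \ref{ltb1} gives $1\Rightarrow3$. The implication $2\Rightarrow1$ is Proposition \ref{converse}.

Assume 3. Let $\tilde V$ denote the value functions for the cost $F-c_0\mathbf 1_{[t,t+1]}\|\cdot-\mub\|^2$. By \eqref{hc}, the left-hand side of \eqref{conc} is $N(V^{N,g}_T-\tilde V^{N,g}_T)$. By \eqref{laplace}, every optimal trajectory satisfies
\[
c_0\int_t^{t+1}\|\mu_r-\mub\|^2\dd r\le V^g_T(\mu_0)-\tilde V^g_T(\mu_0)\le C\big(e^{-\eta t}+e^{-\eta(T-t)}\big).
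\]
The energy bound of Lemma \ref{apriori} gives $\|\mu_r-\mu_t\|\le C|r-t|^{1/2}$. So the integral is at least $c\|\mu_t-\mub\|^4$, and \eqref{tp} follows.
\end{proof}

We say that $b$ is a \emph{gradient} if $b(\mu)=-\nabla DE(\mu)$ for some $C^1$ function $E$ on $H^{-s}$. We then define the Hartree functional
\[
\mathcal H(\mu)=\frac12\int_{\T^d}\big|\nabla\psi-b(\mu)\psi\big|^2\dd x+F(\mu),\qquad\psi=\sqrt\mu\in H^1,
\]
with $\mathcal H=+\infty$ on the other measures.

\begin{thm}\label{grad}
Assume $\Hz$ and that $b$ is a gradient. The following are equivalent.
\begin{enumerate}
\item Estimate \eqref{expN} holds for every $g\in C(\Pc)$.
\item Estimate \eqref{expmf} holds for every $g\in C(\Pc)$.
\item There are $\mub$ and $\epsilon>0$ such that $\mathcal H\ge\mathcal H(\mub)+\epsilon\|\cdot-\mub\|^2$ on $\Pc$.
\item $\Ho$ holds.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal E(\mu)=\frac12\int\mu\log\mu+E(\mu)$, which is bounded below. Write a trajectory with $\mathcal E(\mu_0)<\infty$ as $\partial_t\mu+\dv(w\mu)=0$, so that $a=w+\frac12\nabla\log\mu-b(\mu)$. Expanding the square gives the classical identity \cite{DG2}
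\begin{equation}\label{onsager}
\int_0^TL^\mu_t\dd t=\int_0^T\Big(\frac12\la\mu_t,|w_t|^2\ra+\mathcal H(\mu_t)\Big)\dd t+\mathcal E(\mu_T)-\mathcal E(\mu_0).
\end{equation}
Hence $\lambda=\min\mathcal H$. Applying this to $F$ and to $F_\epsilon$ proves $3\Leftrightarrow4$. Theorem \ref{ltb3} gives $4\Rightarrow1$, and the proof of Corollary \ref{commute} gives $1\Rightarrow2$.

Assume 2. Let $\mub=\bar\psi^2$ minimize $\mathcal H$. It is positive and $C^2$ by Lemma \ref{gauge}. Take
\[
g(\nu)=\|\nu-\mub\|-\tfrac12\la\nu,\log\mub\ra-E(\nu),\qquad\Psi_T=V^g_T-\lambda T+\mathcal E .
\]
By \eqref{onsager}, $\Psi_T(\mu)$ is the minimum, over trajectories starting from $\mu$, of
\[
\int_0^T\Big(\frac12\la\mu_t,|w_t|^2\ra+\mathcal H(\mu_t)-\lambda\Big)\dd t+\|\mu_T-\mub\|+\frac12H(\mu_T|\mub).
\]
So $\Psi_T(\mub)=0$, and $\Psi_T(\mu)\ge c\|\mu-\mub\|^2/T$ for $T\ge1$. By assumption, $|\Psi_T-\Psi_\infty|\le Ce^{-\eta T}$ for some function $\Psi_\infty$.

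As a function of $\psi\in H^1$ on the unit sphere of $L^2$, $\mathcal H$ is $C^3$. Its Hessian at $\bar\psi$ is nonnegative, and is a compact perturbation of the $H^1$ scalar product. Suppose that it has a null vector $\gamma$, of unit $L^2$ norm. By elliptic regularity $\gamma$ is bounded. The measures $\mu^\delta=(\bar\psi\cos\delta+\gamma\sin\delta)^2$ then satisfy $\mathcal H(\mu^\delta)-\lambda\le C\delta^3$ and $\|\mu^\delta-\mub\|\ge c\delta$. Following this curve back to $\mub$ in time $\delta^{-1/2}$ gives $\Psi_\infty(\mu^\delta)\le C\delta^{5/2}$. With $T=\delta^{-1/4}$ we obtain
\[
c\,\delta^{9/4}\le C\delta^{5/2}+Ce^{-\eta\delta^{-1/4}},
\]
which is false for small $\delta$. So the Hessian is coercive at every minimizer. Minimizing sequences are relatively compact in $H^1$. Hence the minimizers form a finite set $\Sigma$, and $\mathcal H-\lambda\ge c\,\mathrm{dist}(\cdot,\Sigma)^2$.

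Suppose that $\Sigma$ contains a second point $\mub'$, and define $\Psi'$ accordingly. A trajectory starting from $\mub'$ either ends away from $\mub$ or crosses a small annulus around $\mub$. In that annulus the integrand above is at least $c\|\partial_t\mu\|$. Hence $\Psi_\infty(\mub')>0$, and likewise $\Psi'_\infty(\mub)>0$. Since $\Psi_\infty(\mub)=\Psi'_\infty(\mub')=0$, the difference $\Psi_\infty-\Psi'_\infty$ is not constant. This contradicts \eqref{expmf}, so 3 holds.
\end{proof}

\begin{rmq}
For drifts that are not gradients, we do not claim that \eqref{expmf} alone implies $\Ho$.
\end{rmq}

\begin{ex}
Let $b$ be any drift satisfying $\Hz$. Let $\mub$ be any invariant measure of the uncontrolled McKean--Vlasov equation, stable or not. If $F(\mub)=0$ and $F\ge\epsilon\|\cdot-\mub\|^2$, then $\lambda(F)=\lambda(F_\epsilon)=0$. So our results cover the stabilization of any equilibrium, at any interaction strength.
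\end{ex}

\begin{ex}
In the Kuramoto model, $d=1$, $b=0$ and $F(\mu)=-\frac\kappa2r^2$, where $r=|\la\mu,e^{ix}\ra|$ and $\kappa>0$. Let $\mub$ be the uniform law and $I=I(\mu|\mub)$, so that $\mathcal H=\frac18I-\frac\kappa2r^2$. The logarithmic Sobolev inequality on the circle and the bound $\log\la\mub,e^{\theta\cos x}\ra\le\theta^2/4$ give $I\ge2H(\mu|\mub)\ge2r^2$. Hence condition 3 of Theorem \ref{grad} holds for $\kappa<\frac12$.

It fails for $\kappa\ge\frac12$. Indeed a unique minimizer must be uniform by symmetry, and $\mathcal H((1+2r\cos x)\mub)\le Cr^4$ for small $r$. So \eqref{expN} holds if and only if $\kappa<\frac12$, and \eqref{chaos} holds in this whole range. In our normalization, the range treated in \cite[Corollary 2.3]{WY} is $\kappa<\frac14$.
\end{ex}

\appendix
\section{Appendix}

\begin{prop}\label{converse}
Property 2 of Theorem \ref{equiv} implies $\Ho$.
\end{prop}

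\begin{proof}
Lemma \ref{gauge} applies, so we may assume \eqref{normal}. For $\epsilon\in[0,1]$, let $u_\epsilon$ be a corrector for $F_\epsilon$ with $u_\epsilon(\mub)=0$. These functions are equicontinuous by Lemma \ref{apriori}. A trajectory is \emph{calibrated} by a corrector if it is optimal, on each compact interval, for that corrector as terminal cost. By concatenation, a calibrated trajectory on $\R_+$ starts from every law.

\textbf{Step 1: the optimality system.} Take a calibrated trajectory on $\R_+$ or $\R$, and linearize its cost as in Lemma \ref{gauge}, keeping both end points of a compact interval fixed. The trajectory is then a Schr\"odinger bridge for the drift $b(\mu_t)$ and the potential $f_t=DF_\epsilon(\mu_t)-Db(\mu_t)^*(a_t\mu_t)$. Hence $a=-\nabla\phi$, where $e^{-\phi}$ is a positive solution of the linear backward equation with these coefficients.

By Lemma \ref{apriori}, $f$ is bounded in $L^2(t,t+1;H^s)$, uniformly in $t$ and $\epsilon$. Two-sided heat kernel bounds and parabolic regularity then bound $\phi_t$ in $\dot H^s$. Consequently $f_t$ is bounded in $H^s$, and $\phi_t$ is bounded in $\dot H^{s+3/2}$. Set $\xi=\mu-\mub$, $z=(\xi,\phi)$, and
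\[
\mathcal X=H^{-s}_0\times\dot H^{s+1},\qquad\mathcal Y=H_0^{-s-1}\times\dot H^s .
\]
We have
\begin{equation}\label{mfg}
\begin{aligned}
\partial_t\xi-\mathcal L^*\xi&=-\dv\big(\mu(B(\mu)-\nabla\phi)\big),\\
\partial_t\phi+\mathcal L\phi&=-B(\mu)\cdot\nabla\phi+\tfrac12|\nabla\phi|^2-DF_\epsilon(\mu)-Db(\mu)^*(\mu\nabla\phi).
\end{aligned}
\end{equation}
The right-hand side is $\mathcal Mz+\mathcal R$. Here $\mathcal M:\mathcal X\to\mathcal Y$ is the linearization at $z=0$, $\epsilon=0$, and
\begin{equation}\label{rem}
\|\mathcal R\|_{\mathcal Y}\le C(\|z\|_{\mathcal X}+\epsilon)\|z\|_{\mathcal X}.
\end{equation}

The curves $z$ are equicontinuous and take values in a compact subset of $\mathcal X$. Their limits are calibrated by limits of the correctors. In particular there are calibrated trajectories on $\R$. For $\epsilon=0$, \eqref{tp} forces any such trajectory to be $\mub$, and then $z=0$ by \eqref{mfg}. Arguing by compactness on time shifts, we deduce that $\sup_t\|z_t\|_{\mathcal X}\to0$ in two situations:
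\begin{enumerate}
\item[(a)] for calibrated trajectories on $\R$, as $\epsilon\to0$;
\item[(b)] for calibrated trajectories on $\R_+$ with $\epsilon=0$, as $\mu_0\to\mub$.
\end{enumerate}
In (b) we use that a calibrated trajectory starting from $\mub$ stays calibrated when extended by $\mub$ to negative times.

\textbf{Step 2: the linear system.} For $|\mathrm{Re}\,p|<\omega$, let $\mathcal G(p)=\big((p-\mathcal L^*)^{-1},(p+\mathcal L)^{-1}\big)$. This operator is compact from $\mathcal Y$ to $\mathcal X$ and analytic in $p$, and its norm is $O(|p|^{-1/2})$ at infinity. By the analytic Fredholm theorem, $I-\mathcal G(p)\mathcal M$ is invertible in $|\mathrm{Re}\,p|\le\omega/2$ except at finitely many \emph{singular points}.

So its inverse is bounded on the line $\mathrm{Re}\,p=-\kappa$, for every small $\kappa\ne0$. Let $z$ solve \eqref{mfg} on $\R_+$ with right-hand side $\mathcal Mz+\mathcal R$, and assume $e^{\kappa t}z\in L^2(\mathcal X)$. Extending $z$ by $0$ and using Plancherel's theorem, we get
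\begin{equation}\label{weight}
\|e^{\kappa t}z\|_{L^2(\mathcal X)}\le C_\kappa\big(\|\xi_0\|+\|\phi_0\|_{\dot H^{s+1/4}}+\|e^{\kappa t}\mathcal R\|_{L^2(\mathcal Y)}\big).
\end{equation}
Indeed, the initial data contribute the term $(P^*_t\xi_0\mathbf 1_{t>0},-P_{-t}\phi_0\mathbf 1_{t<0})$, which is controlled by \eqref{semi}. We call \emph{linear solution} a solution with $\mathcal R=0$.

\textbf{Step 3: a linear solution on $\R_+$ with $\xi_0=0$ and $\sup_k\|z\|_{L^2(k,k+1;\mathcal X)}<\infty$ vanishes.}
Consider the pairs $y=(\xi,j)$ on $\R$ with $\partial_t\xi=\mathcal L^*\xi-\dv j$, where $\xi$ is a bounded function with zero mass and $j$ is locally square integrable. With $B'=Db(\mub)$, define
\[
Q(y,y')=\int_\R\Big(\int\frac{j\cdot j'}{\mub}\dd x-\la j,B'\xi'\ra-\la j',B'\xi\ra+D^2G(\mub)(\xi,\xi')\Big)\dd t .
\]
If $y$ has compact support in time, then $\mub+\delta\xi$ is a trajectory from $\mub$ to $\mub$ for small $\delta$. Its cost is $\frac{\delta^2}2Q(y,y)+o(\delta^2)$, and it is nonnegative because $\lambda=0$. So $Q(y,y)\ge0$.

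Let now $y$ be the pair given by our linear solution, with $j=\mub(B'\xi-\nabla\phi)$, extended by $0$ to negative times. The function $\xi=\mathcal Sj$ is bounded, since $\dv j$ is bounded in $L^2(k,k+1;L^\infty)$. By the equation for $\phi$, the integrand of $Q(y,y')$ equals $-\frac{\mathrm d}{\mathrm dt}\la\xi',\phi\ra$ on $\R_+$. Hence $Q(y,y')=\la\xi'_0,\phi_0\ra$ for every compactly supported $y'$.

Let $\chi$ equal $1$ on $(-\infty,n]$, vanish on $[2n,\infty)$ and be affine in between. Set $y^\chi=(\chi\xi,\chi j+\dot\chi\nabla(-\Delta)^{-1}\xi)$, which is again an admissible pair. Expanding, we find
\[
Q(y^\chi,y^\chi)=Q(y,y^{\chi^2})+\iint\dot\chi^2\,\frac{|\nabla(-\Delta)^{-1}\xi|^2}{\mub}\dd x\dd t\le\frac Cn,
\]
because $Q(y,y^{\chi^2})=\la\xi_0,\phi_0\ra=0$. For $n$ large, the Cauchy--Schwarz inequality gives
\[
\la\xi'_0,\phi_0\ra^2=Q(y^\chi,y')^2\le\frac Cn\,Q(y',y').
\]
Since $\xi'_0$ can be any smooth function with zero mass, $\phi_0=0$ in $\dot H^s$. Then \eqref{weight} with $\kappa<0$ gives $z=0$.

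\textbf{Step 4: no singular point is purely imaginary.} Otherwise there is a nonzero real linear solution $z^*$ that is periodic or constant in time. By elliptic regularity $\xi^*_0$ is a bounded function. For small $\delta>0$, let $z^\delta$ come from a calibrated trajectory with $\epsilon=0$ starting from $\mub+\delta\xi^*_0$.

By \eqref{tp}, $\|\xi^\delta_t\|\le Ce^{-\eta t}$. By calibration and \eqref{uquad}, which holds for $\epsilon=0$,
\[
\frac12\int_t^\infty\la\mu^\delta_r,|\nabla\phi^\delta_r|^2\ra\dd r=u_0(\mu^\delta_t)-\int_t^\infty F(\mu^\delta_r)\dd r\le Ce^{-2\eta t}.
\]
The density $\mu^\delta_r$ is bounded below for $r\ge1$, and $\phi^\delta_r$ is bounded in $\dot H^{s+3/2}$. By interpolation, $e^{\kappa t}z^\delta\in L^2(\mathcal X)$ for a small $\kappa>0$ independent of $\delta$.

Let $a_\delta=\delta+\|\phi^\delta_0\|_{\dot H^{s+1/4}}$. By (b) and \eqref{rem}, the remainder in \eqref{weight} can be absorbed, so $\|e^{\kappa t}z^\delta\|_{L^2(\mathcal X)}\le Ca_\delta$. Duhamel's formula and \eqref{semi} then give $\|\phi^\delta_0\|_{\dot H^{s+1/2}}\le Ca_\delta$. Along a subsequence, $z^\delta/a_\delta$ converges weakly to a linear solution $z\in L^2(\R_+;\mathcal X)$. Its initial value is $(\theta\xi^*_0,\phi_0)$ with $\theta\ge0$, and $\theta+\|\phi_0\|_{\dot H^{s+1/4}}=1$ by compactness.

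Step 3 applied to $z-\theta z^*$ gives $z=\theta z^*$ and $\phi_0=\theta\phi_0^*$. Since $z^*\notin L^2$, we get $\theta=0$ and $\phi_0=0$. This is a contradiction.

\textbf{Step 5: conclusion.} The inverse of $I-\mathcal G(p)\mathcal M$ is now bounded on the imaginary axis. Let $z$ come from a trajectory on $\R$ calibrated by $u_\epsilon$, and set $\tilde z=z/\cosh(\kappa t)$. Plancherel's theorem and \eqref{rem} give
\[
\|\tilde z\|_{L^2(\mathcal X)}\le C\Big(\sup_t\|z_t\|_{\mathcal X}+\epsilon+\kappa\Big)\|\tilde z\|_{L^2(\mathcal X)}.
\]
By (a), $z=0$ when $\epsilon$ and $\kappa$ are small and positive. So the constant trajectory $\mub$ is calibrated by $u_\epsilon$, and $\lambda(F_\epsilon)=F_\epsilon(\mub)=0=\lambda(F)$.
\end{proof}

\end{document}
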